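# Swap Median and Swap Closest are Hard to Approximate within 10/9 − ε for Three Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swap Median and Swap Closest ask for a permutation minimizing, respectively, the sum and the maximum of its swap (Cayley) distances to given permutations. Cunha, Nascimento and Mary proved that both are NP-complete for three inputs. They asked whether the problems are APX-hard, and whether it is hard to decide if the median attains the triangle lower bound. We answer both questions.

For three inputs, neither problem can be approximated within $10/9-\varepsilon$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$. This uses the Unique Games Conjecture, which is proved in a 2026 preprint of OpenAI. Independently of that result, a deterministic reduction shows that it is NP-hard, for both problems, to distinguish instances attaining the lower bound from instances exceeding it by a constant factor. We also refute the robustness conjecture of the same authors, and show that there need not be an optimal median on a geodesic between two inputs.

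## 1 Introduction

Reconstructing an ancestor from several genomes, or a consensus from several rankings, amounts to finding a permutation that is close to all of the given ones. We measure closeness by the *swap distance*, also called the Cayley distance, which counts exchanges of two entries. Swap Median minimizes the total distance to the inputs, and Swap Closest minimizes the largest one. Both are easy for two inputs.

NP-hardness for an unbounded number of inputs goes back to Popov [14] and Bachmaier et al. [2]. Cunha, Nascimento and Mary [6] proved NP-completeness of both problems for three inputs. Their reductions give no approximation gap. They obtained APX-hardness of Swap Closest from a robustness conjecture, and left the median open. On the algorithmic side, the best input is a $4/3$-approximate median and a $2$-approximate closest permutation.

For other distances, Caprara [5] proved APX-hardness of the reversal median by counting cycles in unions of perfect matchings, and Bader [3] adapted this viewpoint to prove NP-completeness of the transposition median. We use the same language. For the Ulam distance, Azgor et al. [1] recently proved hardness within $35/34-\varepsilon$ for the median of four inputs.

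**Our contributions.** All results concern three input permutations.

- *Geodesic structure (Section 3).* The robustness conjecture of [6] is false, whatever constant is used in it. Moreover, restricting the median to geodesics between inputs can lose a factor arbitrarily close to $4/3$. This answers open problem 3 of [6].

- *Attaining the lower bound (Section 4).* It is NP-complete to decide whether the median attains the triangle lower bound. The reduction is deterministic and creates a constant gap for both objectives, so both problems are APX-hard (Theorem 7). This answers open problem 1 and the hardness part of open problem 2 of [6].

- *Inapproximability (Section 5).* Our main result is that both problems are NP-hard to approximate within $10/9-\varepsilon$ under randomized reductions (Theorem 15). It is the only result that relies on the hardness of unique games [10, 11, 13]. We do not reach the upper bounds $4/3$ and $2$.

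Section 2 fixes notation, and Section 6 discusses what remains open.

## 2 Preliminaries

**Permutations as matchings.** We view a permutation of size $n$ as a perfect matching between $n$ *left* and $n$ *right* vertices. Solutions and inputs are always matchings of this kind. Let $c(\alpha,\beta)$ be the number of cycles of $\alpha\cup\beta$, where a common edge counts as a cycle. This is also the number of cycles of $\alpha^{-1}\beta$, so the swap distance is
$$d(\alpha,\beta)=n-c(\alpha,\beta).$$
An instance $\Pi=(\pi_1,\pi_2,\pi_3)$ is thus a cubic bipartite multigraph whose edges are properly colored by $1,2,3$. We call the edges of a solution $\sigma$ *chords*.

**Objectives and lower bounds.** Put $F(\sigma)=\sum_i d(\sigma,\pi_i)$ and
$$\mathsf{med}=\min_\sigma F(\sigma),\qquad \mathsf{clo}=\min_\sigma\max_i d(\sigma,\pi_i),\qquad \mathsf{LB}=\tfrac12\sum_{i<j}d(\pi_i,\pi_j).$$
Then $3\,\mathsf{clo}\ge\mathsf{med}\ge\mathsf{LB}$. The *defect* of $\rho$ with respect to $\alpha,\beta$ is
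$$\operatorname{def}(\rho;\alpha,\beta)=d(\alpha,\rho)+d(\rho,\beta)-d(\alpha,\beta)\ge0 .$$
The matchings of defect zero form the set $I(\alpha,\beta)$ of points on geodesics from $\alpha$ to $\beta$. The *total defect* of a solution is
$$D(\sigma)=\sum_{i<j}\operatorname{def}(\sigma;\pi_i,\pi_j)=2\,(F(\sigma)-\mathsf{LB}).$$

**Sources of hardness.** We reduce from the following two problems.

**Theorem 1** (Feige [7]). *There is $\delta_0>0$ for which the following is NP-hard. Given a CNF formula with three distinct variables per clause and at most five occurrences per variable, distinguish whether it is satisfiable or every assignment falsifies at least a fraction $\delta_0$ of its clauses.*

**Theorem 2** (unique games [11, 13]). *For every $\eta\in(0,1/2)$ there is a finite abelian group $\Gamma$ for which the following is NP-hard. Given a list of equations $x_v-x_u=w$ with $u\ne v$ and $w\in\Gamma$, distinguish whether its value is at least $1-\eta$ or at most $\eta$. Here the value is the largest fraction of equations that can be satisfied simultaneously.*

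Khot, Kindler, Mossel and O'Donnell [11] derived this statement, with $\Gamma$ cyclic, from Khot's Unique Games Conjecture [10]. The preprint [13] proves it unconditionally, with $\Gamma=\mathbb F_2^s$.

## 3 Geodesic structure

A matching $\rho$ *resolves* a cycle $Z$ of $\alpha\cup\beta$ if it matches the vertices of $Z$ among themselves, and no two of these chords cross in the cyclic order of $Z$. The next lemma is a quantitative form of Biane's description of geodesics [4].

**Lemma 3.** *At most $\operatorname{def}(\rho;\alpha,\beta)$ cycles of $\alpha\cup\beta$ are not resolved by $\rho$. If all are resolved, the defect is zero.*

*Proof.* The defect is additive over the components of $\alpha\cup\beta\cup\rho$, so assume that this graph is connected. Let $z=c(\alpha,\beta)$. Gluing a disc to every two-colored cycle gives a closed connected surface with $2n$ vertices and $3n$ edges. By Euler's formula,
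$$c(\alpha,\rho)+c(\rho,\beta)+z\le n+2,$$
with equality exactly for the sphere. Hence the defect is at least $2z-2$, which is at least $z$ if $z\ge2$.

Now let $z=1$. If the defect is zero, the surface is a sphere. The chords are then drawn disjointly on one side of the cycle $\alpha\cup\beta$, so they do not cross. Conversely, $n$ noncrossing chords cut a disc into $n+1$ regions. Since each chord joins a left and a right vertex, each region is bounded by a cycle of $\alpha\cup\rho$ or of $\rho\cup\beta$. The defect is therefore zero. ∎

Let $\iota$ be the identity. The robustness conjecture of [6], applied with $\tau_2=\tau$ and $\tau_3=\sigma$, predicts that some $\lambda\in I(\iota,\sigma)\cap I(\iota,\tau)$ satisfies $d(\iota,\lambda)\ge d(\iota,\sigma)-\frac32\operatorname{def}(\sigma;\iota,\tau)$. Part (a) below refutes this for every constant. Part (b) adapts an argument of Gurau, Joos and Sudakov [8] on random tensors.

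**Proposition 4.**

*(a) For every $m\ge2$ there are $\sigma,\tau$ with $d(\iota,\sigma)=m$, $\operatorname{def}(\sigma;\iota,\tau)=2$ and $I(\iota,\sigma)\cap I(\iota,\tau)=\{\iota\}$.*

*(b) For every $\varepsilon>0$ there is an instance in which every $\sigma\in\bigcup_{i<j}I(\pi_i,\pi_j)$ has $F(\sigma)>(4/3-\varepsilon)\,\mathsf{med}$.*

*Proof.* (a) On $\mathbb Z_{2m}$ take $\sigma(x)=1-x$ and $\tau(x)=x+2$. Both $\sigma$ and $\sigma^{-1}\tau$ are involutions without fixed points, and $\tau$ has two cycles. This gives the distance and the defect. By Lemma 3, a permutation in both intervals keeps each element in its $\sigma$-cycle and in its $\tau$-cycle. These two cycles have only one common element.

(b) Let $\alpha_1,\alpha_2,\alpha_3\in S_N$ be independent and uniform. For fixed $\rho$ we have $\mathbb E\,N^{c(\rho,\alpha_i)}=\binom{2N-1}{N}\le4^N$. So the probability that some $\rho$ has $\sum_i c(\rho,\alpha_i)\ge(1+\varepsilon)N$ is at most $N!\,64^N N^{-(1+\varepsilon)N}$, which tends to zero. Fix a triple with no such $\rho$. Its median value exceeds $(2-\varepsilon)N$, and so does that of the inverse triple.

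Let $\pi_i$ act as $\alpha_i$ on one copy of $[N]$ and as $\alpha_i^{-1}$ on a second copy. The permutation exchanging the copies is at distance $N$ from each $\pi_i$, so $\mathsf{med}\le3N$. A point on a geodesic between two inputs preserves each copy, by Lemma 3, so its value exceeds $(4-2\varepsilon)N$. ∎

## 4 Hardness of attaining the lower bound

We first express satisfiability as the existence of a common point of six intervals. We then simulate six intervals by three permutations. Throughout the section, $\varphi$ is a formula as in Theorem 1, with $m$ clauses.

### 4.1 Six intervals

Give each variable a *cell* $\{0,1\}^2$ and each clause a cell $\{0,1\}^3$. Words of even weight are left vertices, and words of odd weight are right vertices. Let $\Omega$ be the disjoint union of the cells. It has $\nu\le10m$ left vertices.

On a cell, let $f_a$ be the matching that flips coordinate $a$. A variable cell has exactly two matchings. We read $f_1$ as true and $f_2$ as false.

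For a cell $Q$ and a coordinate $a$, list $Q$ in reflected Gray order, with coordinate $a$ written first:
$$00,01\mid 11,10\qquad\text{or}\qquad 000,001,011,010\mid110,111,101,100 .$$
Call the two halves of the list $Q_a^0$ and $Q_a^1$. Each half alternates between the sides, starting on the left and ending on the right. By inspection, every $f_b$ is noncrossing in this order.

**Construction 1.** Suppose that the $a$-th literal of a clause with cell $C$ uses a variable with cell $X$, and that $f_b$ makes this literal false. The *occurrence cycle* of the literal is the cyclic sequence
$$C_a^0,\ X_b^0,\ C_a^1,\ X_b^1 .$$
The incidence graph of $\varphi$ is bipartite with maximum degree at most five, so we can properly color its edges by $1,\dots,5$.

For $j=0,\dots,5$, *layer* $j$ consists of the occurrence cycles of color $j$, together with the cycle $Q_1^0,Q_1^1$ for each cell $Q$ that they do not cover. In particular, every cell is a separate cycle in layer $0$. Let $\alpha_j$ match each left vertex to its successor in layer $j$, and let $\beta_j$ match it to its predecessor.

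**Lemma 5.** *If $\varphi$ is satisfiable, some $\rho$ lies in all six intervals $I(\alpha_j,\beta_j)$. Conversely, for every matching $\rho$ of $\Omega$, some assignment falsifies at most $5\sum_j\operatorname{def}(\rho;\alpha_j,\beta_j)$ clauses.*

*Proof.* In an occurrence cycle, a chord inside $C$ crosses a chord inside $X$ exactly when each joins the two halves of its cell.

Given a satisfying assignment, encode it on the variable cells. On each clause cell use $f_a$, where the $a$-th literal is true. A crossing in an occurrence cycle would mean that a selected literal is false. So every cycle is resolved, and Lemma 3 applies.

Conversely, read off the value of each variable whose cycle in layer $0$ is resolved, and set the other variables arbitrarily. Associate seven cycles with each clause: its three occurrence cycles, and the layer-$0$ cycles of the clause and of its variables. Suppose that all seven are resolved. A chord in the clause cell changes some coordinate $a$, so it joins $C_a^0$ to $C_a^1$. The corresponding variable cell then cannot use $f_b$, so the $a$-th literal is true. Each cycle is associated with at most five clauses, and Lemma 3 bounds the number of unresolved cycles. ∎

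### 4.2 From six intervals to three permutations

Put $T=\lceil1200/\delta_0\rceil$. We use a fixed auxiliary graph with *legs*, that is, edges with only one endpoint.

**Construction 2.** Take hexagons numbered $1,\dots,6T$, each with vertices $u,p,p',u',r',r$. In hexagon $h$, with $j=h\bmod6$, the edges and the labelled legs are as follows.

| Color | Edges | Legs |
|---|---|---|
| 1 | $pp',\ rr'$ | |
| 2 | $up,\ u'p'$ | $\beta_j$ at $r$, and $\alpha_j$ at $r'$ |
| 3 | $ur,\ u'r'$ | $\alpha_j$ at $p$, and $\beta_j$ at $p'$ |

Join $u'$ in each hexagon to $u$ in the next by an edge of color $1$. Add legs of color $1$, labelled $\alpha_0$ at the first $u$ and $\beta_0$ at the last $u'$. The *frame* $H$ consists of three disjoint copies of this chain, one for each cyclic shift of the colors. It is bipartite, and every vertex meets each color once.

The instance $\Pi_\varphi$ has vertex set $V(H)\times\Omega$. Over one class of the bipartition of $H$ we keep the sides of $\Omega$, and over the other we exchange them. An edge $bb'$ of $H$ gives the edges $(b,z)(b',z)$ for $z\in\Omega$. A leg at $b$ labelled $\alpha$ gives the edges $(b,z)(b,z')$ for $zz'\in\alpha$. Colors are inherited from $H$. The size is $n=108T\nu$.

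A *line* is a component of the subgraph of $H$ formed by two colors. Each hexagon contains the four lines $pur$, $p'u'r'$, $pp'$ and $rr'$. Each chain also has two *long lines*, one through all the paths $upp'u'$ and one through all the paths $urr'u'$. This list shows two properties.

1. Every line is a path with at most $24T$ vertices, whose end legs are labelled $\alpha_j$ and $\beta_j$ for a single $j$.
2. Every vertex lies on three lines and is their only common vertex.

Call $\{b\}\times\Omega$ the *fiber* of $b$. A solution is *fibered* if it consists of one matching $\rho_b$ in each fiber. For such a solution, the *slack* of a line $b_1\cdots b_s$ with end labels $\alpha,\beta$ is
$$d(\alpha,\rho_{b_1})+\sum_{k<s}d(\rho_{b_k},\rho_{b_{k+1}})+d(\rho_{b_s},\beta)-d(\alpha,\beta)\ \ge 0 .$$

**Lemma 6.** *For a fibered solution $\sigma$, the total defect $D(\sigma)$ is the sum of the slacks of all lines. For an arbitrary solution $\sigma$, there is a fibered $\sigma'$ with $D(\sigma')\le865\,T\,D(\sigma)$.*

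*Proof.* The two-colored cycles over a line with $s$ vertices and end labels $\alpha,\beta$ correspond to the cycles of $\alpha\cup\beta$. Hence a line with colors $i,i'$ contributes $(s-1)\nu+d(\alpha,\beta)$ to $d(\pi_i,\pi_{i'})$.

Let $\sigma$ be fibered. Over an edge $bb'$ of color $i$ there are $2\nu$ left vertices and $c(\rho_b,\rho_{b'})$ cycles of $\sigma\cup\pi_i$. This edge therefore contributes $\nu+d(\rho_b,\rho_{b'})$ to $d(\sigma,\pi_i)$. A leg at $b$ labelled $\alpha$ contributes $d(\rho_b,\alpha)$. Summing along the lines proves the first statement.

Now let $\sigma$ be arbitrary. A layer cycle has at most $12$ vertices, so a two-colored cycle of $\Pi_\varphi$ has at most $288T$. By Lemma 3, at most $D(\sigma)$ of these cycles are unresolved. If all three cycles through a vertex are resolved, its partner lies in the same fiber, by property 2. So at most $288T\,D(\sigma)$ vertices are matched outside their fibers.

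Each fiber contains equally many left and right vertices of this kind. Rematching them inside their fibers gives $\sigma'$ with $d(\sigma,\sigma')\le144T\,D(\sigma)$. Finally, $D(\sigma')\le D(\sigma)+6\,d(\sigma,\sigma')$. ∎

**Theorem 7.** *There is $\delta>0$ for which the following is NP-hard. Given three permutations with all pairwise distances equal to some $Q$, distinguish between*

- *$\mathsf{med}=\mathsf{LB}$ and $\mathsf{clo}=Q/2$;*
- *$\mathsf{med}\ge(1+\delta)\mathsf{LB}$ and $\mathsf{clo}\ge(1+\delta)Q/2$.*

*This holds even when the cycle lengths of all $\pi_i^{-1}\pi_j$ are bounded by an absolute constant. In particular, deciding whether $\mathsf{med}=\mathsf{LB}$ is NP-complete.*

*Proof.* The three pairwise distances in $\Pi_\varphi$ are equal, by the cyclic symmetry of $H$. Thus $\mathsf{LB}=3Q/2$. The cycle lengths were bounded in the proof of Lemma 6.

If $\varphi$ is satisfiable, use the matching $\rho$ of Lemma 5 in every fiber. All slacks vanish, so all three triangle inequalities are tight. The solution is therefore at distance $Q/2$ from every input.

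Suppose instead that every assignment falsifies at least $\delta_0m$ clauses. Let $\sigma$ be any solution, take $\sigma'=(\rho_b)$ from Lemma 6, and put $D'=D(\sigma')$. Along a long line, the distances between consecutive matchings sum to at most $D'+\nu$. Split its chain into $T$ blocks of six consecutive hexagons. Within some block, these distances sum to at most $(D'+\nu)/T$.

Let $\rho$ be the matching at the first vertex $u$ of this block. The block has one hexagon for each layer $j$. In that hexagon, $\operatorname{def}(\rho_u;\alpha_j,\beta_j)$ is at most the slack of the line $pur$, and $d(\rho,\rho_u)\le(D'+\nu)/T$. By Lemma 5,
$$\frac{\delta_0m}{5}\le\sum_j\operatorname{def}(\rho;\alpha_j,\beta_j)\le D'+\frac{12(D'+\nu)}{T}\le13D'+\frac{\delta_0m}{10}.$$
Hence $D(\sigma)\ge\delta_0m/(130\cdot865\,T)$, while $\mathsf{LB}\le3n/2\le1620\,Tm$. This gives the gap for the median. The gap for the closest permutation follows from $\mathsf{clo}\ge\mathsf{med}/3$. ∎

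## 5 Inapproximability within 10/9 − ε

In Proposition 4(b), matching a graph to its mirror image gave $3n/2$ cycles in total. We now build an instance that has an approximate mirror symmetry if a system of equations is almost satisfiable. If the system has small value, we show that no solution gives substantially more than $4n/3$ cycles.

### 5.1 The construction

Take a system of $m$ equations as in Theorem 2, with no unused variables, and let $q=|\Gamma|$.

**Construction 3.** Replace each equation $x_v-x_u=w$ by $2m$ *arcs* from $u$ to $v$ with *shift* $w$, and $2m$ arcs from $v$ to $u$ with shift $-w$. There are $N=4m^2$ arcs and at most $\sqrt N$ variables. Each variable $v$ has equal in-degree and out-degree $N_v\ge\sqrt N$.

The *base graph* $B$ contains, for each variable $v$, a cycle with $2N_v$ vertices. Its vertices alternate between left and right. Its edges alternate between colors $1$ and $2$ and have shift $0$.

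For each $v$, assign the arcs leaving $v$ to the left vertices of its cycle, and the arcs entering $v$ to the right vertices, using independent uniformly random bijections. Every arc thereby becomes an edge of color $3$. The graph $B$ is cubic and has $N$ vertices on each side.

The instance $G$ has vertex set $V(B)\times\Gamma\times\{+,-\}$. The vertex $(x,a,+)$ is on the same side as $x$, and $(x,a,-)$ is on the opposite side. An edge $xy$ of $B$ with $x$ on the left and shift $w$ gives the edges
$$(x,a,+)(y,a+w,+)\qquad\text{and}\qquad(x,a,-)(y,a,-)\qquad(a\in\Gamma)$$
of the same color. The size is $n=2qN$. We refer to the first coordinate as the *projection* to $B$.

A labeling $\ell$ of vertices of $B$ by elements of $\Gamma$ *satisfies* the edge $xy$ above if $\ell(y)-\ell(x)=w$.

**Lemma 8.** *If the system has value at least $1-\eta$, some $\sigma$ is within distance $(1+\eta)n/2$ of all three inputs.*

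*Proof.* Label each vertex of $B$ by the value of its variable in an optimal assignment. Match $(x,a,-)$ to $(x,a+\ell(x),+)$. Over each satisfied edge of color $i$ there are $q$ cycles of $\sigma\cup\pi_i$. So $c(\sigma,\pi_i)\ge(1-\eta)qN=(1-\eta)n/2$. ∎

### 5.2 Two properties of the base graph

"With high probability" means with probability tending to one as $N\to\infty$, with all other parameters fixed. We may assume that $N$ is large, by repeating the equations.

Random sparsification of constraint systems is a standard tool [12, 15]. For our equations, it leaves little more than a forest satisfiable.

**Lemma 9.** *For every $\varepsilon>0$ there is $\eta>0$, independent of $\Gamma$, with the following property. If the system has value at most $\eta$, then with high probability every labeling of every set $U\subseteq V(B)$ satisfies at most $|U|+\varepsilon N$ edges inside $U$.*

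*Proof.* Suppose that some labeling satisfies more. Choose a spanning forest $W$ of the satisfied edges, giving priority to colors $1$ and $2$. It omits at most $\sqrt N$ satisfied edges of these two colors. Hence there is a set $A$ of $f=\lceil\varepsilon N/2\rceil$ satisfied arcs outside $W$, each with both ends in one tree of $W$.

Fix an order on $V(B)$, and translate the labels in each tree so that its first vertex gets label $0$. The arcs of $A$ stay satisfied, and the labels are now determined by $W$. Vertices outside the forest get label $0$.

There are at most $3^{3N}$ choices of $(W,A)$, where edges of color $3$ are named by their arcs. Fix a choice and reveal the ends of all arcs outside $A$. If $W$ is a forest, this fixes the labeling. The ends of the arcs of $A$ are still given by uniform bijections onto the free vertices of the corresponding cycles and sides.

Compare this with the model in which each end independently chooses a uniform free vertex of its cycle and side. Since $k^k/k!\le\mathrm e^k$, the true probability of any event is at most $\mathrm e^{2f}$ times its probability in the independent model. Let $p_g$ be the probability that the arc $g\in A$ is satisfied in the independent model.

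Assign a value to each variable independently, by choosing a random side of its cycle and then the label of a random free vertex on that side (or $0$ if there is none). This assignment satisfies the equation of $g$ with probability at least $p_g/4$. Thus $\sum_{g\in A}p_g\le4\eta N$.

By the inequality of arithmetic and geometric means, all arcs of $A$ are satisfied with probability at most
$$\mathrm e^{2f}(4\eta N/f)^f\le(8\mathrm e^2\eta/\varepsilon)^{f}.$$
Choose $\eta$ so that $(8\mathrm e^2\eta/\varepsilon)^{\varepsilon/2}<1/27$, and take a union bound. ∎

The second property says that a few additional edges cannot put many edges of $B$ on short cycles. It will be essential that the bound is linear in the length of the cycles.

**Lemma 10.** *Fix $\delta>0$ and an integer $\Lambda\ge1$. With high probability, the following holds for every graph $S$ on $V(B)$ with at most $\delta N$ edges and maximum degree at most $2q$. Fewer than $20\Lambda\delta N$ edges $g$ of color $3$ have their ends joined by a path of length at most $\Lambda$ in $(B-g)\cup S$.*

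*Proof.* Suppose that $S$ violates the statement, and fix a path for each such edge. Select each of these edges independently with probability $1/(2\Lambda)$. Keep a selected edge if its path contains no selected edge. Each edge is kept with probability at least $1/(4\Lambda)$. So there is a set $A$ of $f=\lceil5\delta N\rceil$ arcs, each of which has its ends within distance $\Lambda$ in $(B-A)\cup S$.

There are at most $(4N^2)^{\delta N}2^N$ choices of $(S,A)$. Fix one, and reveal everything except the right ends of the arcs of $A$. Each of these ends must then fall in a known set of at most $(2q+4)^\Lambda$ vertices.

Let $k_v$ be the number of arcs of $A$ entering $v$. There are at most $\sqrt N$ variables, so by convexity the number of equally likely completions is
$$\prod_v k_v!\ \ge\ \prod_v(k_v/\mathrm e)^{k_v}\ \ge\ \bigl(f/(\mathrm e\sqrt N)\bigr)^f .$$
The probability for this choice is therefore at most $2^{O(N)}N^{-5\delta N/2}$. The union bound gives $2^{O(N)}N^{-\delta N/2}$, which tends to zero. ∎

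Call a vertex of $B$ *$R$-cyclic* if the subgraph induced by its ball of radius $R$ is not a tree. Such a ball contains a cycle of length at most $2R+1$, and for large $N$ this cycle has an edge of color $3$. Each edge lies in a bounded number of such balls. Applying Lemma 10 with $S$ empty and $\delta$ small shows that, for fixed $R$ and $\varepsilon$, with high probability
$$\text{at most }\varepsilon N\text{ vertices are }R\text{-cyclic.}\tag{1}$$

### 5.3 Counting the cycles of an arbitrary solution

**Parameters.** Fix $\varepsilon\in(0,1)$ and let $h=\lceil2/\varepsilon\rceil$. For an integer $R\ge1$, let $j\ge1$ be the least integer such that
$$t=2hj+1\quad\text{and}\quad R^+=2t(R+2)+2\qquad\text{satisfy}\qquad400\,qR^+\le\varepsilon2^j.\tag{2}$$
It exists because $R^+$ grows only linearly in $j$. Put $\delta=5q/2^j$. Note that $R^+\ge5(R+1)$.

Define $R_0=1$ and $R_{k+1}=R_k^+$. Throughout this subsection, assume that $B$ satisfies the conclusion of Lemma 9. For each $R=R_k$ with $0\le k<\lceil1/\varepsilon\rceil$, assume also that it satisfies Lemma 10 with the corresponding $\delta$ and $\Lambda=R^+$, and (1) with radius $R^+$. These are finitely many conditions, depending only on $\varepsilon$ and $q$.

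**Types of chords.** Let $\sigma$ be any solution. The *span* of a chord is the distance in $B$, possibly infinite, between the projections of its ends. For one of the values $R=R_k$ above, at most $\varepsilon n$ chords have span in $(R,R^+]$. Fix this $R$ and the corresponding $j,t,\delta$.

A chord is *exceptional* if its span is in $(R,R^+]$ or one of its ends projects to an $R^+$-cyclic vertex. There are at most $2\varepsilon n$ exceptional chords. Any other chord is

- *vertical* if its span is $0$;
- *short* if its span is between $1$ and $R$;
- *long* if its span exceeds $R^+$.

Let $n_{\rm v},n_{\rm s},n_{\rm l}$ be the numbers of chords of these types. The *route* of a short chord is the unique shortest path in $B$ between the projections of its ends.

**Payments.** An *$i$-cycle* is a cycle of $\sigma\cup\pi_i$. Its *size* is its number of chords, and it is *regular* if none of them is exceptional. Every chord lies on one $i$-cycle for each $i$.

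A vertical or long chord pays $1/3$ to each of its three cycles. A short chord pays $1/6$, $1/2$ or $1$ to its $i$-cycle, according as its route begins with color $i$ at neither end, one end or both ends. In total, a short chord pays either $1+\frac16+\frac16$ or $\frac12+\frac12+\frac16$, hence at most $4/3$.

Two kinds of regular $i$-cycles need separate treatment.

- A *square* has size two, and both of its chords are vertical.
- A *link* has two long chords and at most one other chord. If present, the other chord is short and pays it $1/6$.

Both kinds receive at least $2/3$.

**Lemma 11.** *Every regular cycle other than a square or a link receives at least $1$.*

*Proof.* Consider a regular $i$-cycle. Each of its chords pays it at least $1/6$, so we may assume that its size is at most five.

Three long chords pay $1$. If there are exactly two, the other chords pay at least $1/3$, unless the cycle is a link. There cannot be exactly one, because the rest of the cycle would show that its span is at most $5+4R\le R^+$.

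It remains to treat cycles with no long chord. Project the cycle to $B$, replacing short chords by their routes. The resulting closed walk has length at most $5(R+1)\le R^+$, so it traces a tree with at least one edge. Take two distinct leaves $y,y'$ of this tree.

An inner vertex of a route is not a leaf. So $y$ and $y'$ are projections of vertices $z$ and $z'$ of the cycle, and the only tree edge at each of these leaves has color $i$. Thus the chord at $z$ is vertical, or its route begins at $y$ with color $i$. The same holds at $z'$. There are three cases.

*Both chords are short.* If they coincide, this chord pays $1$. Otherwise each pays at least $1/2$.

*Exactly one is vertical.* Together they pay at least $5/6$. In a cycle of size two, one chord is vertical if and only if the other is. So there is a third chord, and it pays at least $1/6$.

*Both are vertical.* They are distinct and together pay $2/3$. If there is no other chord, the cycle is a square. If there are at least two others, these pay at least $1/3$. If there is exactly one other, the two vertical chords are consecutive on the cycle, so $yy'$ is an edge of color $i$. The ends of the third chord then project to $y'$ and $y$, and it pays $1$. ∎

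**Lemma 12.** *There are at most $n_{\rm v}+\varepsilon n$ squares.*

*Proof.* A vertical chord joins opposite sides of $G$, so it has the form $(x,a,-)(x,b,+)$. For each such chord set $\ell_a(x)=b$. This defines $q$ partial labelings $\ell_a$ of $B$, whose domains have total size $n_{\rm v}$.

A square contains exactly one edge of the form $(x,a,-)(y,a,-)$, and this edge determines the square. Its other colored edge shows that $\ell_a$ satisfies $xy$. Summing Lemma 9 over $a\in\Gamma$ gives at most $n_{\rm v}+q\varepsilon N$ squares. ∎

**Lemma 13.** *There are at most $n_{\rm l}+\varepsilon n$ links.*

*Proof.* Let $K$ be the multigraph whose vertices are the long chords and whose edges are the links. Giving color $i$ to the links that are $i$-cycles is a proper edge coloring.

*Step 1: walks in $K$ give pairs of paths in $B$.* Removing the two long chords from a link of color $i$ leaves two paths, each joining an end of one chord to an end of the other. Project them to $B$, replacing the short chord, if any, by its route. Call the results the *rails* of the link. Each rail has length at most $R+2$, and begins and ends with color $i$. It is non-backtracking, since the route has color $i$ at neither end. At least one rail is a single edge.

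Take a non-backtracking walk in $K$ of length between $1$ and $t$. Consecutive links have different colors, so their rails concatenate to two non-backtracking walks in $B$. These have positive length at most $t(R+2)$. They are paths, because their starting points are not $R^+$-cyclic. They are vertex-disjoint, because their starting points are at distance more than $R^+>2t(R+2)$. In particular, the last chord differs from the first. Thus $K$ has no cycle of length at most $t$.

*Step 2: pruning.* Suppose that $|E(K)|-|V(K)|>\varepsilon n$. Repeatedly delete either a vertex of degree at most one, or a path of $h$ vertices that all have degree two. The first operation does not decrease $|E|-|V|$. The second decreases it by at most one, and is applied at most $n/h\le\varepsilon n/2$ times.

The remaining graph $K^*$ has $|E|-|V|\ge\varepsilon n/2$. Colors $1$ and $2$ account for at most $|V(K^*)|$ links, so $K^*$ has at least $\varepsilon n/2$ links of color $3$.

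Moreover, $K^*$ has minimum degree at least two, and every path on $h$ vertices contains a vertex of degree three. Fix a link of $K^*$ and one of its endpoints. There are at least $2^j$ non-backtracking walks of length $hj$ that start at this endpoint and do not begin with the link. They end at distinct vertices, since there is no cycle of length at most $2hj$.

*Step 3: a few chords close many cycles.* Sample $\lceil2n/2^j\rceil$ vertices of $K^*$ independently and uniformly. For large $N$, this number is at most $\delta N$. A given set of $2^j$ vertices is missed with probability at most $\mathrm e^{-2}<1/4$. Hence, for some sample, at least $\varepsilon n/4$ links of color $3$ each lie in the middle of a non-backtracking walk of length $t$ between two sampled chords.

Let $S$ consist of the projections of the sampled chords. It has at most $\delta N$ edges and maximum degree at most $2q$. For each of the walks just found, the two paths of Step 1 and two edges of $S$ form a cycle of length at most $R^+$ in $B\cup S$. This cycle contains a single-edge rail of the middle link, which has color $3$.

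An edge of $B$ has $2q$ lifts, and each lift lies on at most one link. So at least $\varepsilon n/(8q)=\varepsilon N/4$ edges of color $3$ lie on such cycles. By (2), we have $20R^+\delta N\le\varepsilon N/4$. This contradicts Lemma 10. ∎

**Lemma 14.** *Every solution satisfies $F(\sigma)\ge(5/3-7\varepsilon)n$.*

*Proof.* At most $6\varepsilon n$ cycles are not regular. By Lemma 11, the number of regular cycles is at most the total payment plus one third of the number of squares and links. Lemmas 12 and 13 now give
$$\sum_i c(\sigma,\pi_i)\le6\varepsilon n+\Bigl(n_{\rm v}+n_{\rm l}+\tfrac43n_{\rm s}\Bigr)+\tfrac13\bigl(n_{\rm v}+n_{\rm l}+2\varepsilon n\bigr)\le\Bigl(\tfrac43+7\varepsilon\Bigr)n .$$
Finally, $F(\sigma)=3n-\sum_i c(\sigma,\pi_i)$. ∎

### 5.4 The gap

**Theorem 15.** *For every sufficiently small $\xi>0$, the following is NP-hard under randomized polynomial-time reductions. Given three permutations of size $n$, distinguish between*

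- *some permutation is within distance $(1/2+\xi)n$ of all three;*
- *every permutation has average distance at least $(5/9-\xi)n$ to the three.*

*Consequently, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, neither Swap Median nor Swap Closest with three inputs has a polynomial-time approximation algorithm with a constant ratio below $10/9$.*

*Proof.* Put $\varepsilon=\xi/3$. Choose $\eta\le\xi$ as in Lemma 9, and then $\Gamma$ as in Theorem 2. Construction 3 runs in polynomial time.

If the system has value at least $1-\eta$, Lemma 8 gives the first case. If it has value at most $\eta$, the assumptions of Section 5.3 hold with high probability, by Lemmas 9 and 10. Lemma 14 then gives the second case.

Both $\mathsf{med}/3$ and $\mathsf{clo}$ are at most $(1/2+\xi)n$ in the first case and at least $(5/9-\xi)n$ in the second. The ratio of these bounds tends to $10/9$ as $\xi\to0$. ∎

## 6 Conclusion and open problems

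For three permutations, Swap Median and Swap Closest have a constant approximation gap even on instances that attain their lower bounds. In general, both are hard to approximate within $10/9-\varepsilon$. Two questions remain.

1. *The exact thresholds.* The best ratio lies in $[10/9,4/3]$ for Swap Median and in $[10/9,2]$ for Swap Closest. Our analysis does not exclude solutions in which most chords lie on two cycles of size two and one of size three. If the bound $(4/3+7\varepsilon)n$ on the number of cycles could be lowered to $(1+O(\varepsilon))n$, Construction 3 would show that $4/3$ is optimal for the median.

2. *Combining the reductions.* The constant in Theorem 7 is small. Can the factor $10/9$ be obtained by a deterministic reduction, or on instances with $\mathsf{med}=\mathsf{LB}$?
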